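\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Positivity of graded branching coefficients]{Positivity of graded branching coefficients in the exceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded branching coefficients $b_{\nu,\mu}(p)$ from a simple Lie algebra to a Levi subalgebra are conjectured to have nonnegative coefficients when $\mu$ is dominant. This would follow from a vanishing conjecture of Broer for vector bundles on cotangent bundles of partial flag varieties. We prove, in every type, that this vanishing holds as soon as an explicit polytope contains a suitable dominant vector. We deduce both conjectures for $22$ of the $27$ maximal Levi subalgebras of the exceptional Lie algebras, including all those of $E_{6}$ and $E_{7}$. For regular dominant weights, we prove them for all the maximal Levi subalgebras in the exceptional types, for all the Levi subalgebras of $F_{4}$ and $E_{6}$, and altogether for $440$ of the $468$ standard Levi subalgebras in the exceptional types. The conjectures are not settled here in full.
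\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the graded branching coefficients from a complex simple Lie algebra $\g$ to a Levi subalgebra $\overline{\g}$. Let $R_{+}$ and $\overline{R}_{+}$ be their sets of positive roots. These coefficients are the polynomials $b_{\nu,\mu}(p)$ given by
\[
\prod_{\beta\in R_{+}\setminus\overline{R}_{+}}\frac{1}{1-pe^{\beta}}=\sum_{\gamma}\hat{\mathrm{P}}_{p}(\gamma)e^{\gamma},
\qquad
b_{\nu,\mu}(p)=\sum_{w\in W}(-1)^{\ell(w)}\hat{\mathrm{P}}_{p}\bigl(w(\nu+\rho)-\mu-\rho\bigr).
\]
For $\overline{R}_{+}=\emptyset$ they are Lusztig's $q$-analogues of weight multiplicities. In general, they are the specializations $K_{\nu,\mu}(p,0)$ of the double deformations introduced by Lecouvey \cite{Lec}, who records the conjecture that $b_{\nu,\mu}(p)$ lies in $\mathbb{N}[p]$ when $\nu$ and $\mu$ are both dominant for $\g$. Behind it stands a conjecture of Broer \cite{Br94}: a certain vector bundle $\mathcal{V}_{\mu}$ on the cotangent bundle of a partial flag variety should have no higher cohomology.

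Broer proved this vanishing when $\mathcal{V}_{\mu}$ is a line bundle \cite{Br93,Br94}. In type $A$, Hague \cite{Hag} obtained it for the regular weights, Blasiak, Morse and Pun \cite{BMP} proved the positivity, and Kato \cite{Kat} the full vanishing (see also \cite{Gra}). The last two proofs use an affine structure which is special to type $A$. In arbitrary type, the case of an abelian nilradical follows from Bott's theorem as in Kempf's work \cite{Kem}. The Grauert--Riemenschneider theorem also gives the vanishing when $\mu+\sigma$ is regular dominant, where $\sigma$ is the sum of the roots in $\overline{R}_{+}$ (see \cite{Hag} and \cite{Pan}). This leaves out wide strips along some walls of the dominant chamber. For the restriction from $E_{8}$ to $A_{7}$, for instance, it requires $\langle\mu,\alpha_{2}^{\vee}\rangle\geq16$. As far as we know, the conjectures were open for every maximal Levi subalgebra of $F_{4},E_{6},E_{7}$ or $E_{8}$ whose nilradical is not abelian.

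In Section 2, we fix the notation and state our results on the exceptional types (Theorem \ref{Th_main}). Section 3 contains the main tool, a polyhedral criterion for the vanishing which holds in every type (Theorem \ref{Th_crit}). Like Kempf, Broer and Panyushev, we use the Grauert--Riemenschneider theorem. The new point is that we apply it to a partial compactification of a principal bundle under the Levi subgroup, and that we bound the poles of its volume form by means of invariant valuations. Each root of the nilradical can then compensate a part of the shift by $\sigma$.

In Section 4, we apply the criterion to the maximal Levi subalgebras. It gives both conjectures, for all dominant weights, in $22$ of the $27$ exceptional cases. These include the three restrictions from $E_{n}$ to $A_{n-1}$. In the five other cases it gives all the regular dominant weights. In Section 5, we treat smaller Levi subalgebras by a quantitative form of the induction used in \cite{Br93}. This completes the proof of both conjectures for the regular dominant weights in types $F_{4}$ and $E_{6}$. Finally, Section 6 gives an interpretation of the polynomials $b_{\nu,\mu}(p)$ by Brylinski filtrations and lists what is left open. In particular, we do not prove the conjectures in full.

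\section{Graded branching coefficients and cohomology}

Let $G$ be the simply connected group with Lie algebra $\g$, $B=TN$ a Borel subgroup and $N^{-}$ the opposite maximal unipotent subgroup. We number the simple roots as in \cite{Bou} and write
\begin{itemize}
\item $\alpha_{i}$ and $\omega_{i}$, $i\in I$, for the simple roots and the fundamental weights,
\item $R_{+}$ for the set of roots of $\n=\operatorname{Lie}N$ and $\rho$ for their half sum,
\item $P$, $P_{+}$ and $Q$ for the weights, the dominant weights and the root lattice,
\item $\leq$ for the dominance order and $\operatorname{ht}$ for the height,
\item $\langle\cdot,\cdot\rangle$ for the invariant scalar product such that $|\alpha|^{2}=2$ for the short roots (all roots are short in the simply laced types),
\item $\gamma_{i}=\langle\gamma,\alpha_{i}^{\vee}\rangle$ for the coordinates of a vector $\gamma$ on the fundamental weights,
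\item $V(\nu)$ for the simple $\g$-module of highest weight $\nu\in P_{+}$.
\end{itemize}
A dominant weight $\mu$ is \emph{regular} when $\mu_{i}\geq1$ for all $i\in I$.

Fix $\overline{I}\subset I$. Let $\mathbf{P}=LU\supset B$ be the corresponding parabolic subgroup. We put $\overline{\g}=\operatorname{Lie}L$, $\uu=\operatorname{Lie}U$ and $\overline{N}=N\cap L$. The set of roots of $\uu$ is $\Delta=R_{+}\setminus\overline{R}_{+}$. Let $\Delta_{1}\subset\Delta$ consist of the roots whose coefficients on the $\alpha_{j}$, $j\notin\overline{I}$, add up to $1$. They are the weights of $\uu/[\uu,\uu]$. Set
\[
\sigma=\sum_{\alpha\in\overline{R}_{+}}\alpha,
\]
so that $\sigma_{i}=2$ for $i\in\overline{I}$.

For $\mu\in P_{+}$, the space $\overline{V}(\mu)=V(\mu)^{U}$ is the simple $L$-module of highest weight $\mu$. On
\[
X=G\times^{\mathbf{P}}\uu=T^{\ast}(G/\mathbf{P}),
\]
let $\mathcal{V}_{\mu}$ be the sheaf of sections of $G\times^{\mathbf{P}}(\uu\times\overline{V}(\mu)^{\ast})$. Its cohomology is graded by the degree of the polynomial functions on $\uu$. Bott's theorem gives
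\begin{equation}
b_{\nu,\mu}(p)=\sum_{k,d\geq0}(-1)^{k}p^{d}\dim\operatorname{Hom}_{G}\bigl(V(\nu)^{\ast},H^{k}(X,\mathcal{V}_{\mu})_{d}\bigr)
\label{Euler}
\end{equation}
(see \cite{Hag} or \cite{Pan}). We call $\mu$ \emph{acyclic} when $H^{k}(X,\mathcal{V}_{\mu})=0$ for all $k>0$. By (\ref{Euler}), we then have $b_{\nu,\mu}(p)\in\mathbb{N}[p]$ for every $\nu\in P_{+}$.

\begin{Conj}[Broer]
\label{Conj_Broer}Every dominant weight is acyclic.
\end{Conj}

When $\overline{I}=I\setminus\{j\}$, we say that $\overline{\g}$ is \emph{maximal} and denote this case by $(\g,j)$.

\begin{Th}
\label{Th_main}Assume that $\g$ is of exceptional type and let $\mu\in P_{+}$. Then $\mu$ is acyclic, and so $b_{\nu,\mu}(p)\in\mathbb{N}[p]$ for all $\nu\in P_{+}$, in each of the following cases.
\begin{enumerate}
\item $\overline{\g}$ is maximal and is not one of $(F_{4},3)$, $(F_{4},4)$, $(E_{8},3)$, $(E_{8},4)$, $(E_{8},7)$.
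\item $\overline{\g}$ is maximal and $\mu$ is regular.
\item $\g$ is of type $G_{2}$, $F_{4}$ or $E_{6}$, the Levi subalgebra is arbitrary and $\mu$ is regular.
\item $\g$ is of type $E_{7}$ or $E_{8}$, each simple factor of $\overline{\g}$ is of type $A_{r}$ with $r\leq4$, and $\mu$ is regular.
\end{enumerate}
\end{Th}

The theorem is proved in Sections 4 and 5. The case $\overline{I}=I$ is trivial since $X$ is then a point. Type $G_{2}$ is an easy consequence of Broer's method (compare \cite[Section 4]{Hag}) and is included only for completeness.

\section{A polyhedral criterion}

In this section, $\g$ and $\overline{I}$ are arbitrary.

\subsection{The statement}

For $\delta\in\Delta$ and $i\in I$, let $\varepsilon_{i}(\delta)$ be the largest integer $k\geq0$ such that $\delta-k\alpha_{i}\in\Delta$. Put
\[
\varepsilon(\delta)=\sum_{i\in I}\varepsilon_{i}(\delta)\omega_{i}\quad\text{and}\quad\delta^{\flat}=\delta-\varepsilon(\delta).
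\]
For $\beta\in\Delta$, let $\Gamma(\beta)$ be the convex hull of the following vectors:
\begin{itemize}
\item the vector $0$,
\item the vectors $\delta^{\flat}$ with $\delta\in\Delta$ and $\delta\geq\beta$,
\item the root $\beta$ itself, when $\beta\in\Delta_{1}$.
\end{itemize}

\begin{Th}
\label{Th_crit}Let $\mu\in P_{+}$. Choose $\eta_{\beta}\in\Gamma(\beta)$ for each $\beta\in\Delta$ and set
\begin{equation}
\gamma=\sigma+\sum_{\beta\in\Delta}\eta_{\beta}.
\label{def_gamma}
\end{equation}
If $\mu_{i}+\gamma_{i}\geq0$ for all $i\in\overline{I}$ and $\mu_{j}+\gamma_{j}>0$ for all $j\notin\overline{I}$, then $\mu$ is acyclic.
\end{Th}

With all the $\eta_{\beta}$ equal to $0$, this is essentially the known result recalled in the introduction.

\begin{Exa}
\label{Exa_Heis}Assume that $\g$ is not of type $A$ or $C$, so that its highest root is a fundamental weight $\omega_{j}$. For the maximal Levi subalgebra $(\g,j)$, we have $\Delta=\Delta_{1}\sqcup\{\omega_{j}\}$. Take $\eta_{\beta}=\beta$ on $\Delta_{1}$ and $\eta_{\omega_{j}}=0$. Then $\gamma=2\rho-\omega_{j}$, so Conjecture \ref{Conj_Broer} holds. This applies to $(F_{4},1)$, $(E_{6},2)$, $(E_{7},1)$ and $(E_{8},8)$. In the same way, when $\uu$ is abelian we can take $\gamma=2\rho$. This recovers the cases $(E_{6},1)$, $(E_{6},6)$ and $(E_{7},7)$.
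\end{Exa}

\subsection{A principal bundle and its functions}

Consider the smooth variety $Z=G\times^{U}\uu$, whose points are written $[g,x]$. The group $G$ acts on the left, and $L$ acts on the right by $[g,x]l=[gl,l^{-1}x]$. The projection $\pi:Z\rightarrow X$ is a principal $L$-bundle. We will use four families of regular functions on $Z$.

\smallskip
\noindent(a) For $\lambda\in P_{+}$, let $M_{\lambda}$ be the span of the functions $\langle\phi,gw\rangle$ with $\phi\in V(\lambda)^{\ast}$ and $w\in\overline{V}(\lambda)$. It is a simple $G\times L$-module. We have $\C[G/U]=\bigoplus_{\lambda}M_{\lambda}$ and $M_{\lambda+\lambda^{\prime}}\subset M_{\lambda}M_{\lambda^{\prime}}$.

\smallskip
\noindent(b) The linear functions of $gx\in\g$.

\smallskip
\noindent(c) The linear functions of the class $\overline{x}$ of $x$ in $\uu/[\uu,\uu]$. They are well defined on $Z$ because $U$ acts trivially on this quotient.

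\smallskip
\noindent(d) Let $x_{\beta}\in\uu^{\ast}$, $\beta\in\Delta$, be the coordinates in a basis of root vectors. Fix $\delta\in\Delta$. By considering weights, we see that $e_{i}^{\varepsilon_{i}(\delta)+1}x_{\delta}=0$ for each Chevalley generator $e_{i}$. These are the defining relations of $V(\varepsilon(\delta))^{\ast}$ as a cyclic $\n$-module on its lowest weight vector. There is therefore a surjection of $N$-modules
\[
V(\varepsilon(\delta))^{\ast}\rightarrow\mathcal{U}(\n)x_{\delta}\subset\uu^{\ast}
\]
sending this vector to $x_{\delta}$. Let $\Psi_{\delta}:\uu\rightarrow V(\varepsilon(\delta))$ be its transpose. This map commutes with $N$ and shifts the weights by $-\delta^{\flat}$. Our last family consists of the linear functions of the vectors $g\Psi_{\delta}(x)$.

\smallskip
Let $A\subset\C[Z]$ be the smallest subalgebra which is stable under $G\times L$ and contains these four families. It is finitely generated, since $G\times L$ acts locally finitely and the $M_{\omega_{i}}$ generate $\C[G/U]$. The variety $G/U$ is quasi-affine, and $[g,x]\mapsto(gU,gx)$ is a closed embedding of $Z$ in $G/U\times\g$. Thus $Z\rightarrow\Spec A$ is a dominant immersion, that is, an open embedding.

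Let $Z^{\prime}$ be the closure of $Z$ in $X\times\Spec A$. Choose a $G\times L$-equivariant resolution of singularities $\widehat{Z}\rightarrow Z^{\prime}$ which is an isomorphism over $Z$ (see \cite[Chapter 3]{Kol}). Let $f:\widehat{Z}\rightarrow X$ be the projection.

\begin{Lem}
\label{Lem_GR}We have $H^{k}(X,f_{\ast}\omega_{\widehat{Z}})=0$ for all $k>0$.
\end{Lem}

\begin{proof}
By the Grauert--Riemenschneider theorem \cite{GR}, the canonical sheaf of a smooth complex variety has no higher direct images under a proper birational morphism. The variety $Z^{\prime}$ is closed in $X\times_{\g}\Spec A$, and $X\rightarrow\g$ is proper. Hence $\widehat{Z}\rightarrow\Spec A$ is proper and birational, and $H^{k}(\widehat{Z},\omega_{\widehat{Z}})=0$ for $k>0$. Moreover, $f$ is the composition of the proper birational morphism $\widehat{Z}\rightarrow Z^{\prime}$ and the affine morphism $Z^{\prime}\rightarrow X$. So $R^{k}f_{\ast}\omega_{\widehat{Z}}=0$ for $k>0$, and the lemma follows.
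\end{proof}

We will compute on the affine open subset $Z^{\circ}\subset Z$ given by
\[
N^{-}\times T\times\overline{N}\times\uu\hookrightarrow Z,\qquad(n,t,m,y)\mapsto[ntm,(tm)^{-1}y].
\]
Write $t^{\lambda}$ for the value at $t$ of a weight $\lambda$, and $y_{\beta}$ for the coordinates of $y$. The product of an invariant volume form on $G/U$ and a constant volume form on $\uu$ is a nowhere vanishing form $\Omega$ of top degree on $Z$. On $N^{-}T\overline{N}$, the first factor is $t^{2\rho}\,dn\,d^{\times}t\,dm$. The determinant of $tm$ on $\uu$ is $t^{2\rho-\sigma}$. Therefore
\begin{equation}
\Omega=t^{\sigma}\,dn\wedge d^{\times}t\wedge dm\wedge dy\quad\text{on }Z^{\circ}.
\label{Omega}
\end{equation}

\subsection{The boundary divisors}

Let $D$ be a prime divisor of $\widehat{Z}$ which does not meet $Z$, and let $v$ be the order of vanishing along $D$. Then $v$ is nonnegative on $A$. Define $\xi$ in the coroot lattice by
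\[
v(t^{\lambda})=\langle\lambda,\xi\rangle\quad\text{for all }\lambda\in P.
\]

\begin{Lem}
\label{Lem_val}\
\begin{enumerate}
\item For $\lambda\in P_{+}$ and $0\neq h\in M_{\lambda}$, we have $v(h)=\langle\lambda,\xi\rangle$.
\item The valuation $v$ is nonnegative on the polynomial functions of $n$, $m$ and $y$.
\item We have $\xi=\sum_{i\in I}k_{i}\alpha_{i}^{\vee}$, where the $k_{i}$ are nonnegative integers, not all zero.
\item For $\beta\in\Delta$ and $\eta\in\Gamma(\beta)$, we have $v(y_{\beta})\geq\langle\eta,\xi\rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
The connected group $G\times L$ preserves $D$, hence also $v$. The functions with $v\geq k$ therefore form a submodule of $\C[Z]$, for each $k$. So $v$ is constant on the nonzero elements of the simple module $M_{\lambda}$. Let $w_{\lambda}$ be a highest weight vector of $V(\lambda)$ and $\phi_{\lambda}$ the dual weight vector. Then $M_{\lambda}$ contains the functions
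\[
\langle\phi,ntm\,w_{\lambda}\rangle=t^{\lambda}\langle\phi,nw_{\lambda}\rangle\quad\text{and}\quad\langle\phi_{\lambda},ntm\,w\rangle=t^{\lambda}\langle\phi_{\lambda},mw\rangle
\]
for $\phi\in V(\lambda)^{\ast}$ and $w\in\overline{V}(\lambda)$. In particular it contains $t^{\lambda}$, which proves (1). It also follows that $v$ is nonnegative on the functions $\langle\phi,nw_{\lambda}\rangle$ and $\langle\phi_{\lambda},mw\rangle$. As $\lambda$ varies, they exhaust $\C[N^{-}]$ and $\C[\overline{N}]$. Since $y=n^{-1}(gx)$, family (b) now gives (2).

By (1), we have $k_{i}=\langle\omega_{i},\xi\rangle\geq0$. If $\xi$ were zero, then $v$ would be nonnegative on $\C[Z^{\circ}]$ by (2). Its center $D$ would then meet $Z^{\circ}$, which is excluded. This proves (3).

It is enough to prove (4) for the vectors used to define $\Gamma(\beta)$. For $\eta=0$, this is (2). If $\beta\in\Delta_{1}$, then $t^{-\beta}y_{\beta}$ is a coordinate of $m\overline{x}$. So $v(y_{\beta})\geq\langle\beta,\xi\rangle$ by (2) and family (c). Finally, for $\delta\in\Delta$ we have
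\[
n^{-1}g\Psi_{\delta}(x)=t\Psi_{\delta}(t^{-1}y)=t^{-\delta^{\flat}}\Psi_{\delta}(y).
\]
By (2) and family (d), every coordinate of $\Psi_{\delta}(y)$ thus has valuation at least $\langle\delta^{\flat},\xi\rangle$. These coordinates span $\mathcal{U}(\n)y_{\delta}$. If $\beta\leq\delta$, there is a chain of roots from $\beta$ to $\delta$ whose successive differences are simple roots, so this space contains $y_{\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_crit}]
We first show that $h\Omega$ is regular on $\widehat{Z}$ for every nonzero $h\in M_{\mu}$. It is regular on $Z$, so we only need to consider a divisor $D$ as above. A form $d\log u_{1}\wedge\cdots\wedge d\log u_{r}$, where the $u_{k}$ are rational functions, has at most a simple pole along $D$. By (\ref{Omega}), the form $\Omega$ is such a form multiplied by $t^{\sigma}$ and by all the coordinates of $n$, $m$ and $y$. Lemma \ref{Lem_val} gives
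\[
1+\operatorname{ord}_{D}(h\Omega)\geq a,\quad\text{where }a=\langle\mu+\sigma,\xi\rangle+\sum_{\beta\in\Delta}v(y_{\beta}).
\]
If $k_{j}>0$ for some $j\notin\overline{I}$, then assertion (4) of the lemma yields
\[
a\geq\langle\mu+\gamma,\xi\rangle=\sum_{i\in I}k_{i}(\mu_{i}+\gamma_{i})>0.
\]
Otherwise, we use $v(y_{\beta})\geq0$ and get
\[
a\geq\langle\mu+\sigma,\xi\rangle=\sum_{i\in\overline{I}}k_{i}(\mu_{i}+2)>0.
\]
In both cases $\operatorname{ord}_{D}(h\Omega)\geq0$, as claimed.

Restricting to $Z$ and dividing by $\Omega$, we identify $f_{\ast}\omega_{\widehat{Z}}$ with an $\mathcal{O}_{X}$-submodule of $\pi_{\ast}\mathcal{O}_{Z}$. The isotypic component of type $\overline{V}(\mu)$ of $\pi_{\ast}\mathcal{O}_{Z}$ is $\mathcal{V}_{\mu}\otimes\overline{V}(\mu)$. It is generated by $M_{\mu}$ over $\mathcal{O}_{X}$, because $V(\mu)^{\ast}\rightarrow\overline{V}(\mu)^{\ast}$ is surjective. We have thus shown that
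\[
\mathcal{V}_{\mu}\otimes\overline{V}(\mu)\subset f_{\ast}\omega_{\widehat{Z}}\subset\pi_{\ast}\mathcal{O}_{Z}.
\]
The first sheaf is a direct summand of the third, hence of the second. We conclude by Lemma \ref{Lem_GR}.
\end{proof}

\section{The maximal Levi subalgebras}

We now prove assertions (1) and (2) of Theorem \ref{Th_main}, apart from type $G_{2}$, which is treated in Section 5. Let $\overline{I}=I\setminus\{j\}$. By Theorem \ref{Th_crit}, it suffices to find a vector $\gamma$ of the form (\ref{def_gamma}) such that
\begin{itemize}
\item[(D)] $\gamma_{i}\geq0$ for $i\neq j$ and $\gamma_{j}>0$, to obtain all the dominant weights, or
\item[(R)] $\gamma_{i}\geq-1$ for $i\neq j$ and $\gamma_{j}>-1$, to obtain all the regular ones.
\end{itemize}
The cases of Example \ref{Exa_Heis} are done, and $(E_{6},5)$ follows from $(E_{6},3)$ by symmetry. We write roots as the words of their coefficients on the simple roots.

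In type $E$, we always take $\eta_{\beta}=c_{\beta}\beta$ with $0\leq c_{\beta}\leq1$ for $\beta\in\Delta_{1}$, and $\eta_{\beta}=0$ for the other roots. The roots $\beta\in\Delta_{1}$ with $\beta_{j}>0$ are $\alpha_{j}$ and the roots $\alpha+\alpha_{j}$, where $\alpha\in\overline{R}_{+}$ and $\langle\alpha,\alpha_{j}^{\vee}\rangle=-1$. We will always have $c_{\alpha_{j}}=1$, so that
\begin{equation}
\gamma_{j}=2-\sum_{\beta\in\Delta_{1},\ \beta_{j}=1}(1-c_{\beta})-\sum_{\beta\in\Delta_{1},\ \beta_{j}=-1}c_{\beta}.
\label{gamma_j}
\end{equation}

\subsection{Type $E_{n}$ with $j=2,3,4,5$}

All the simple factors of $\overline{\g}$ are then of type $A$, and $\uu/[\uu,\uu]$ is a tensor product of exterior powers. A root of $\Delta_{1}$ is labeled by a set of letters for each factor, and adding a simple root of this factor replaces a letter by the next one. The labels are as follows.
\begin{itemize}
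\item For $j=2$, they are the subsets $K\subset\{1,\ldots,n\}$ with three elements. We have $\beta_{j}=|K\cap\{1,2,3\}|-1$.
\item For $j=3$, they are the symbols $(a;kl)$ with $0\leq a\leq1$ and $1\leq k<l\leq n-1$. For $j=5$, they are the symbols $(a;kl)$ with $0\leq a\leq n-5$ and $1\leq k<l\leq5$. In both cases, $\beta_{j}=|\{k,l\}\cap\{1,2\}|-\min(a,1)$.
\item For $j=4$, they are the triples $abc$ with $0\leq a\leq1$, $0\leq b\leq2$ and $0\leq c\leq n-4$. Here $2-\beta_{j}$ is the number of nonzero entries.
\end{itemize}
The \emph{content} of a factor is the sequence $(d_{k})$, where $d_{k}$ is the sum of the $c_{\beta}$ over the labels containing the letter $k$ of this factor. If $\alpha_{i}$ replaces $k$ by $k+1$, then $\gamma_{i}=2+d_{k+1}-d_{k}$. So we have $\gamma_{i}\geq0$ for all $i\neq j$ exactly when no content drops by more than $2$ from one term to the next.

For $j=2,3,5$, we take for $c$ the indicator function of a set. This set is obtained from $\{\beta\in\Delta_{1}\mid\beta_{j}\geq0\}$ by removing and adding the roots listed below. The last column is computed from (\ref{gamma_j}).

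\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{3.7cm}|c|p{4.3cm}|c}
case & removed & added & contents & $\gamma_{j}$\\\hline
$(E_{7},2)$ & $367$ & & $(15,15,14,12,12,11,11)$ & $2$\\\hline
$(E_{8},2)$ & $268$, $278$, $358$, $367$, $368$, $378$ & & $(21,19,17,15,14,12,12,10)$ & $2$\\\hline
$(E_{6},3)$ & $(0;45)$ & & $(9,7)$, $(8,8,6,5,5)$ & $2$\\\hline
$(E_{7},3)$ & $(0;45)$, $(0;46)$, $(0;56)$ & $(1;34)$ & $(12,10)$, $(10,10,8,6,5,5)$ & $1$\\\hline
$(E_{8},3)$ & $(0;27)$, $(1;27)$, $(0;36)$, all $(0;kl)$ with $k\geq4$ & $(1;34)$ & $(13,11)$, $(12,10,8,6,5,4,3)$ & $0$\\\hline
$(E_{7},5)$ & $(0;45)$, $(2;24)$, $(2;25)$ & & $(9,7,5)$, $(12,10,8,6,6)$ & $2$\\\hline
$(E_{8},5)$ & $(0;45)$, $(2;24)$, $(2;25)$, $(3;14)$, $(3;15)$, $(3;23)$, $(3;25)$ & $(3;34)$ & $(9,7,5,4)$, $(14,12,10,8,6)$ & $1$
\end{tabular}
\end{center}

\noindent This gives (R) for $(E_{8},3)$ and (D) in the other cases.

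For $j=4$, we take $c_{\beta}=1$ on the triples
\[
000,\ 100,\ 010,\ 110,\ 020,\ 120,\ 001,\ 101,\ 011,\ 111,\ 002.
\]
We take $c_{\beta}=\frac{1}{2}$ on $102$, on $022$ and (when $n\geq7$) on $003$, and $c_{\beta}=0$ elsewhere. We find
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
\text{case} & \text{contents} & \gamma_{4}\\\hline
(E_{6},4) & (\frac{13}{2},\frac{11}{2}),\ (\frac{11}{2},4,\frac{5}{2}),\ (6,4,2) & 1\\
(E_{7},4) & (7,\frac{11}{2}),\ (6,4,\frac{5}{2}),\ (6,4,2,\frac{1}{2}) & \frac{1}{2}\\
(E_{8},4) & (7,\frac{11}{2}),\ (6,4,\frac{5}{2}),\ (6,4,2,\frac{1}{2},0) & -\frac{1}{2}
\end{array}
\]
This gives (D) for $E_{6}$ and $E_{7}$, and (R) for $E_{8}$.

\subsection{The other cases in type $E$}

Consider first $(E_{8},1)$. Realize the root system $D_{7}$ of $\overline{\g}$ with simple roots $\alpha_{3}=\epsilon_{1}+\epsilon_{2}$ and $\epsilon_{k+1}-\epsilon_{k}$, $1\leq k\leq6$. Then $\sigma=(0,2,4,\ldots,12)$. The roots of $\Delta_{1}$ project onto the vectors
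\[
\sum_{k\in K}\epsilon_{k}-\frac{1}{2}\sum_{k=1}^{7}\epsilon_{k},\qquad K\subset\{1,\ldots,7\},\quad|K|\text{ even},
\]
and $\beta_{1}=2-|K|/2$. Take $c_{\beta}=0$ on the seven subsets with six elements and on $3467$, $3567$ and $4567$. Take $c_{\beta}=1$ elsewhere. The projection of $\gamma$ is then $(-1,1,1,3,5,6,8)$, which is dominant for $D_{7}$. Also $\gamma_{1}=2$ by (\ref{gamma_j}). So (D) holds.

In the three remaining cases, we start from the indicator function of the set of roots in $\Delta_{1}$ of height at most $h$. For $i\neq j$, the integer $2-\gamma_{i}$ is then the number of roots $\beta\in\Delta_{1}$ of height $h$ such that $\beta+\alpha_{i}$ is a root. We list these roots $\beta$, each followed by the corresponding indices $i$.

\smallskip
\noindent$(E_{7},6)$, with $h=8$. The list is
\[
1112210\ (3,7),\quad1122110\ (5,7),\quad0112211\ (1),\quad1112111\ (3,5).
\]
Only $0112211$ contributes to the sums in (\ref{gamma_j}). Thus $\gamma=(1,2,0,2,0,1,0)$, and (D) holds.

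\smallskip
\noindent$(E_{8},6)$, with $h=7$. The list is
\begin{gather*}
01122100\ (1,7),\quad11121100\ (3,5,7),\quad01121110\ (1,5,8),\\
11111110\ (4,8),\quad01111111\ (1,4),\quad10111111\ (2).
\end{gather*}
Only $11221100$ contributes to the sums in (\ref{gamma_j}), and we get the vector $(-1,1,1,0,0,1,0,0)$. Now replace $01122100$ by $11122100$ in our set. This adds $\alpha_{1}$ and gives $\gamma=(1,1,0,0,0,1,0,0)$. So (D) holds.

\smallskip
\noindent$(E_{8},7)$, with $h=10$. The list is
\begin{gather*}
11222110\ (4,6,8),\quad11122210\ (3,8),\quad11122111\ (3,6),\\
11221111\ (5),\quad01122211\ (1).
\end{gather*}
The roots $11232110$, $12232110$ and $01122211$ contribute to the sums in (\ref{gamma_j}), and we get the vector $(1,2,0,1,1,0,-1,0)$. Adding $11232110$ to our set gives $\gamma=(1,1,0,2,1,-1,0,-1)$. So (R) holds.

\subsection{Type $F_{4}$}

In the basis of fundamental weights, we have
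\[
\alpha_{1}=(2,-1,0,0),\ \ \alpha_{2}=(-1,2,-2,0),\ \ \alpha_{3}=(0,-1,2,-1),\ \ \alpha_{4}=(0,0,-1,2).
\]
The vectors $\eta_{\beta}$ which are not mentioned below are zero.

\smallskip
\noindent For $j=2$, we have $\sigma=(2,-3,2,2)$, and the roots of $\Delta_{1}$ add up to $2\omega_{2}$. Take $\eta_{\beta}=\beta$ for all of them except $1121=(1,-1,1,0)$ and $1122=(1,-1,0,2)$. Then $\gamma=(0,1,1,0)$, and (D) holds.

\smallskip
\noindent For $j=3$, we have $\sigma=(2,2,-5,2)$ and $0120^{\flat}=(-1,0,1,-2)$. Take $\eta_{\beta}=\beta$ for $0010$ and $0011$, together with $\eta_{0120}=0120^{\flat}$ and $\eta_{0110}=\frac{1}{2}\,0120^{\flat}$. Then $\gamma=(\frac{1}{2},0,-\frac{1}{2},-1)$, and (R) holds.

\smallskip
\noindent For $j=4$, we have $\sigma=(2,2,2,-9)$. Take $\eta_{\beta}=\beta$ for the four roots $0001$, $0011$, $0111$ and $1111$, whose sum is $(0,0,-2,5)$. Take also
\[
\eta_{0121}=\eta_{0122}=0122^{\flat}=(-1,0,0,1),\qquad\eta_{1121}=\eta_{1122}=1122^{\flat}=(0,-1,0,1).
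\]
Then $\gamma=0$, and (R) holds.

\begin{Rem}
\label{Rem_wall}For $(F_{4},4)$, $(E_{8},3)$ and $(E_{8},4)$, our vectors $\gamma$ give more than the regular weights. They show that every dominant weight with $\mu_{j}\geq1$ is acyclic, so only one wall is missing.
\end{Rem}

\section{Smaller Levi subalgebras}

\subsection{A bound on the cohomological degree}

For $\kappa\in P$, let $\mathcal{L}(\kappa)$ be the line bundle on $G\times^{B}\n$ associated with the character $-\kappa$ of $B$, and write $H^{k}(\kappa)$ for its cohomology groups. Broer's theorem \cite{Br93} asserts that $H^{k}(\kappa)=0$ when $k>0$ and $\kappa\in P_{+}$. For $S\subset\overline{R}_{+}$, let $\Sigma S$ be the sum of the roots in $S$. The following reduction is standard.

\begin{Lem}
\label{Lem_Koszul}Let $\mu\in P_{+}$. If $H^{k}(\mu+\Sigma S)=0$ for every nonempty $S\subset\overline{R}_{+}$ and every $k>|S|$, then $\mu$ is acyclic.
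\end{Lem}

\begin{proof}
Set $Y=G\times^{B}\uu$. The Borel--Weil theorem along the fibers of $Y\rightarrow X$ gives $H^{k}(X,\mathcal{V}_{\mu})=H^{k}(Y,\mathcal{L}(\mu))$. On $G\times^{B}\n$, the sheaf $\mathcal{O}_{Y}$ has a Koszul resolution whose term of degree $-s$ is associated with $\Lambda^{s}(\n/\uu)^{\ast}$. This term is filtered by the line bundles $\mathcal{L}(\Sigma S)$ with $|S|=s$. Tensor the resolution with $\mathcal{L}(\mu)$, and use Broer's theorem for $s=0$ and the hypothesis for $s>0$.
\end{proof}

The next lemma follows the induction of \cite{Br93}, which rests on Demazure's argument \cite{Dem}. We keep track of the distance to $\mu$ along the way.

\begin{Lem}
\label{Lem_steps}Let $\mu\in P_{+}$ and $\gamma\in Q$, and assume that $H^{k}(\mu+\gamma)\neq0$. Then $\gamma$ can be joined to some $\gamma^{\prime}\geq\gamma$ by finitely many steps $\delta\mapsto\delta+r\alpha_{i}$, with $r\geq1$, such that
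\begin{enumerate}
\item each step lowers $|\delta|^{2}$ by at least $2r\mu_{i}$,
\item $k$ of the steps lower $|\delta|^{2}$ by at least $2r(\mu_{i}+1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
There is nothing to prove for $k=0$. Assume that $k>0$. Then $\kappa=\mu+\gamma$ is not dominant, so $\kappa_{i}=-d<0$ for some $i$. Let $D\subset G\times^{B}\n$ be the divisor on which the coordinate $x_{\alpha_{i}}$ vanishes. For every weight $\lambda$, there is an exact sequence
\[
0\rightarrow\mathcal{L}(\lambda+\alpha_{i})\rightarrow\mathcal{L}(\lambda)\rightarrow\mathcal{L}(\lambda)|_{D}\rightarrow0.
\]
The divisor $D$ is a $\mathbb{P}^{1}$-bundle over $T^{\ast}(G/\mathbf{P}_{i})$, where $\mathbf{P}_{i}$ is the minimal parabolic subgroup of $\alpha_{i}$. Hence $H^{k}(D,\mathcal{L}(\kappa))$ vanishes if $d=1$, and is isomorphic to $H^{k-1}(D,\mathcal{L}(\kappa+(d-1)\alpha_{i}))$ if $d\geq2$. Use the exact sequence for $\lambda=\kappa$ and for $\lambda=\kappa+(d-1)\alpha_{i}$. We find that one of the groups
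\[
H^{k}(\kappa+\alpha_{i}),\qquad H^{k}(\kappa+d\alpha_{i}),\qquad H^{k-1}(\kappa+(d-1)\alpha_{i})\quad(\text{with }d\geq2)
\]
is nonzero. Take $r=1$, $d$ or $d-1$ accordingly. We have
\[
|\gamma|^{2}-|\gamma+r\alpha_{i}|^{2}=r(\mu_{i}+d-r)|\alpha_{i}|^{2}.
\]
This is at least $2r\mu_{i}$ in all cases, and at least $2r(\mu_{i}+1)$ in the third one. Now repeat the argument with $\gamma+r\alpha_{i}$. The norm never increases and the height increases strictly, so the process stops. It can only stop when the cohomological degree has reached $0$.
\end{proof}

We apply this to $\gamma=\Sigma S$ with $S\neq\emptyset$. Then $\gamma^{\prime}\neq0$, so that $|\gamma^{\prime}|^{2}\geq2$.

In type $G_{2}$, it remains to consider $|\overline{I}|=1$. Then $|\gamma|^{2}\leq6$, and $Q$ has no vector of square norm $4$. The norm can therefore drop at most once, whence $k\leq1$. This proves Conjecture \ref{Conj_Broer} in type $G_{2}$.

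\begin{Prop}
\label{Prop_Coxeter}Assume that $\g$ is simply laced, and let $h$ be the largest Coxeter number of a simple factor of $\overline{\g}$. Then
\begin{equation}
|\Sigma S|^{2}\leq h|S|\quad\text{for all }S\subset\overline{R}_{+}.
\label{CS}
\end{equation}
Every $\mu\in P_{+}$ such that $2\mu_{i}\geq h-2$ for all $i\in I$ is acyclic.
\end{Prop}

\begin{proof}
The simple factors are mutually orthogonal, so it is enough to prove (\ref{CS}) for one of them. With $\gamma=\Sigma S$, the Cauchy--Schwarz inequality gives
\[
|\gamma|^{4}=\Bigl(\sum_{\alpha\in S}\langle\gamma,\alpha\rangle\Bigr)^{2}\leq|S|\sum_{\alpha\in\overline{R}_{+}}\langle\gamma,\alpha\rangle^{2}=|S|\,h\,|\gamma|^{2}.
\]
If now $H^{k}(\mu+\Sigma S)\neq0$, then $kh\leq|\Sigma S|^{2}\leq h|S|$ by Lemma \ref{Lem_steps}. So Lemma \ref{Lem_Koszul} applies.
\end{proof}

\subsection{The regular weights}

We now prove assertions (3) and (4) of Theorem \ref{Th_main}. By Section 4, we may assume that $|I\setminus\overline{I}|\geq2$. Suppose that $\mu$ is regular dominant and not acyclic. By Lemmas \ref{Lem_Koszul} and \ref{Lem_steps}, there are a nonempty set $S\subset\overline{R}_{+}$ and a vector $\gamma^{\prime}\geq\gamma=\Sigma S$ such that
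\begin{equation}
e(S):=|\gamma|^{2}-4|S|\geq4+|\gamma^{\prime}|^{2}\geq6.
\label{excess}
\end{equation}
We derive a contradiction in each case.

\smallskip
\noindent\emph{Type $F_{4}$.} The semisimple rank of $\overline{\g}$ is at most $2$. For $|S|=1,2$ and $4$, we have $|\gamma|^{2}\leq4,12$ and $20$ respectively. For $|S|=3$ we have $|\gamma|^{2}\leq16$, except in type $B_{2}$ when $\gamma=3(\alpha_{2}+\alpha_{3})$. So (\ref{excess}) forces this last case, in which $e(S)=6$. Then $\gamma^{\prime}$ is a short root. This is impossible, since the coefficient of $\alpha_{2}$ in a short root is at most $2$.

\smallskip
\noindent\emph{Type $E_{n}$, with all factors of type $A_{r}$, $r\leq4$.} The function $e$ is additive over the factors and takes even values. By (\ref{CS}), a factor of rank at most $3$ contributes at most $0$. So there is a factor $A_{4}$. The other factors then have rank at most $2$, and each of them contributes at most $-2$ if it meets $S$.

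Let $S_{0}$ be the part of $S$ in the factor $A_{4}$. For $|S_{0}|\leq6$, we have $e(S_{0})\leq|S_{0}|$ by (\ref{CS}). For $|S_{0}|\geq7$, let $C$ be the complement of $S_{0}$ in the positive roots of $A_{4}$, and let $\rho_{0}$ be the half sum of these positive roots. Since $\rho_{0}-\Sigma C$ is a weight of the simple module of highest weight $\rho_{0}$, we have $|\Sigma C|^{2}\leq2\operatorname{ht}(\Sigma C)$. Therefore
\[
|\Sigma S_{0}|^{2}=|2\rho_{0}-\Sigma C|^{2}\leq40-2\operatorname{ht}(\Sigma C)\leq40-2|C|.
\]
Equality throughout requires $C$ to consist of mutually orthogonal simple roots, which is impossible for $|C|=3$. It follows that $e(S_{0})\leq4$ whenever $|S_{0}|\geq7$.

Thus (\ref{excess}) forces $S=S_{0}$, $|S|=6$ and $|\gamma|^{2}=30$. Equality holds in the proof of (\ref{CS}), so $\langle\gamma,\alpha\rangle$ equals $5$ on $S$ and $0$ on the other positive roots of $A_{4}$. Hence the coefficients of $\gamma$ on the simple roots of $A_{4}$ are $(3,6,4,2)$ or $(2,4,6,3)$. Equality also holds in (\ref{excess}), so $\gamma^{\prime}$ is a root and $|\gamma|^{2}-|\gamma^{\prime}|^{2}=28$. As $k\geq7$ and $\mu$ is regular, the path of Lemma \ref{Lem_steps} has exactly seven steps, each with $r=1$. So $\gamma^{\prime}$ is a root of height $15+7=22$ with a coefficient at least $6$. But such a coefficient only occurs in the five highest roots of $E_{8}$, whose heights are at least $25$.

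\smallskip
\noindent\emph{Type $D_{4}$ in $E_{6}$.} This is the only case left in $E_{6}$. Let $n_{i}$ be the coefficient of $\alpha_{i}$ in $\gamma$. Since $\gamma^{\prime}\geq\gamma$, we have $|\gamma^{\prime}|^{2}\geq n_{i}^{2}/|\omega_{i}|^{2}$ for each $i$. Here $|\omega_{4}|^{2}=6$, and $|\omega_{a}|^{2}\leq\frac{10}{3}$ for $a\in\{2,3,5\}$.

The set $\overline{R}_{+}$ consists of its highest root $\theta$, the three roots $\alpha_{a}$ and the eight roots $\frac{1}{2}(\theta\pm\alpha_{2}\pm\alpha_{3}\pm\alpha_{5})$. The first four are mutually orthogonal. Suppose that $S$ contains $s$ of the last eight, with sum $\frac{s}{2}\theta+\sum_{a}z_{a}\alpha_{a}$. Let $u,u_{a}\in\{0,1\}$ record whether $\theta$ and $\alpha_{a}$ belong to $S$. Then $n_{4}=s+2u$ and
\[
e(S)-\frac{n_{4}^{2}}{6}=\frac{(s+2u)^{2}}{3}-4(s+u)+\tau,\qquad\tau=\sum_{a}\bigl(2z_{a}^{2}+u_{a}(4z_{a}-2)\bigr).
\]
By (\ref{excess}), this quantity is at least $4$. Up to permutation, the triple $(|z_{a}|)$ and the number $\tau$ are bounded as follows.
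\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
s & 0,8 & 1,7 & 2,6 & 3,5 & 4\\\hline
(|z_{a}|)\leq & (0,0,0) & (\frac{1}{2},\frac{1}{2},\frac{1}{2}) & (1,1,0) & (\frac{3}{2},\frac{1}{2},\frac{1}{2}) & (2,0,0)\text{ or }(1,1,1)\\\hline
\tau\leq & 0 & \frac{3}{2} & 8 & \frac{19}{2} & 14\text{ or }12
\end{array}
\]
The value $4$ can thus only be reached for $s=4$, $u=1$ and $\tau\geq12$. There are two possibilities.
\begin{itemize}
\item We have $z_{a}=2$ and $u_{a}=1$ for some $a$. Then $n_{a}=6$, so $|\gamma^{\prime}|^{2}>10$, while $e(S)\leq12$.
\item We have $z_{a}=u_{a}=1$ for all $a$. Then $n_{a}=5$, so $|\gamma^{\prime}|^{2}>7$, while $e(S)=10$.
\end{itemize}
Both contradict (\ref{excess}). This completes the proof of Theorem \ref{Th_main}. \qed

\section{Consequences and remaining cases}

\subsection{Brylinski filtrations}

Let $(e,H,f)$ be an $\mathfrak{sl}_{2}$-triple with $H\in\operatorname{Lie}T$, such that $\alpha_{i}(H)=0$ for $i\in\overline{I}$ and $\alpha_{j}(H)=2$ for $j\notin\overline{I}$. Thus $e$ is an even nilpotent element whose associated parabolic subgroup is $\mathbf{P}$. Let $J^{k}$ be the space of vectors of weight $\mu$ in $V(\nu)$ which are fixed by $\overline{N}$ and killed by $e^{k}$. Extending a theorem of Brylinski \cite{Bry}, Hague \cite{Hag} proved that
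\begin{equation}
b_{\nu,\mu}(p)=\sum_{k\geq0}\dim(J^{k+1}/J^{k})\,p^{k}
\label{jump}
\end{equation}
whenever the dominant weight $\mu$ is acyclic.

\begin{Cor}
Formula (\ref{jump}) holds in all the cases of Theorem \ref{Th_main} in which $\mathbf{P}$ is associated with an even nilpotent element. In particular, it holds for all $\nu,\mu\in P_{+}$ when $e$ lies in the orbit $F_{4}(a_{3})$ or $E_{8}(a_{7})$, which correspond to $(F_{4},2)$ and $(E_{8},5)$.
\end{Cor}

\subsection{The double deformation}

Since $K_{\nu,\mu}(p,0)=b_{\nu,\mu}(p)$, Theorem \ref{Th_main} makes the positivity statement of \cite{Lec} for this specialization unconditional in the cases listed there. The same cannot be expected in two variables. In type $A_{2}$ with $\overline{I}=\{1\}$, the definition already gives
\[
K_{3\omega_{1},0}(p,q)=pq+pq^{2}-q^{2}.
\]

\subsection{What is not proved}

For the regular dominant weights in the exceptional types, Theorem \ref{Th_main} leaves out exactly the subsets $\overline{I}$ with $|I\setminus\overline{I}|\geq2$, in types $E_{7}$ and $E_{8}$, which have a component of type $D_{4}$, $A_{5}$, $D_{5}$, $A_{6}$, $D_{6}$ or $E_{6}$. There are $7$ of them in $E_{7}$ and $21$ in $E_{8}$, out of $468$ subsets in all. For these, we only have Theorem \ref{Th_crit} and Proposition \ref{Prop_Coxeter}. The latter covers the weights with $\mu_{i}\geq5$ for all $i$.

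For the singular dominant weights, Conjecture \ref{Conj_Broer} is not settled here for the five maximal Levi subalgebras excluded in Theorem \ref{Th_main}(1) (see however Remark \ref{Rem_wall}), nor for most of the non-maximal ones.

\bigskip
\noindent 2020 Mathematics Subject Classification. 05E10, 14F17, 17B10, 17B25.

\end{document}
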